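# Morse Clusters at the Threshold of Collapse: Spacing, Energy and Shape of the Global Minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain rigorous results on the global minima of $N$ atoms bound by a long-ranged Morse potential, with no assumption about their geometry. For range parameters $\rho\ge\ln16$, the shortest interatomic distance is of exact order $\max\{N^{-1/9},(\rho-\ln16)^{1/4}\}$ on any bounded interval of $\rho$. It therefore has a size-independent lower bound if and only if $\rho>\ln16=2.772\ldots$, whereas earlier bounds required $\rho\ge4.967$. Within a window of width $N^{-4/9}$ about $\ln16$ the cluster is a spherical drop with radius of order $N^{2/9}$, and we determine its energy through order $N^{8/9}$ in terms of one jellium constant. Near the threshold, large close-packed regions contain only a small fraction of the atoms, however large the cluster becomes.

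## I. Introduction

The lowest-energy structure of a cluster depends strongly on the range of the forces that bind it. Doye and Wales [1] mapped this dependence for Morse clusters of up to 80 atoms. They found close-packed, decahedral and icosahedral structures in turn as the range increased. At the longest range studied, $\rho=3$, the larger clusters were highly strained and nearly spherical. Later searches reached 240 atoms [2]. All these structures are putative global minima, and the searches do not determine what happens as $N\to\infty$.

Statements valid for every size are harder to obtain. The Morse potential is finite at the origin, so even keeping the atoms apart requires an argument. Locatelli and Schoen [3] proved a size-independent bound on the shortest distance for $\rho\ge6$. Vinkó and Neumaier [4] reached $\rho\ge4.967$, and the constants were later improved in the same range [5]. To our knowledge no such bound has been given for the long-ranged part of the phase diagram, which includes the values quoted in Ref. 1 for sodium (3.15) and nickel (3.96).

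The natural boundary is $\rho_c=\ln16$, where the integral of the potential changes sign. Below it the system is thermodynamically unstable [6]. For unstable potentials, Cañizo and Patacchini [7] proved convergence to a continuum minimizer of bounded size. At a fixed $\rho>\rho_c$, estimates of Ruelle's type control the local density [6,8], but they degenerate at the threshold. Comparing perfect crystals numerically, Bétermin [9] found that the body-centred cubic (bcc) lattice lies below the face-centred cubic (fcc) and hexagonal close packings for $\rho$ less than about 3.05.

Here we treat the whole stable range and the passage through the threshold, with the atoms free to take any positions. Several tools are borrowed. Random placement of points goes back to Alexander and Stolarsky [10]. Writing the energy in terms of a field, and cutting and joining such fields, follows work on Coulomb gases [11]. The local argument is modelled on Frehse's treatment of the biharmonic obstacle problem [12], and the density bound uses the iteration of De Giorgi and Stampacchia [13].

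## II. Methods

### A. The potential

In reduced units the pair potential is
$$V(r)=e^{\rho(1-r)}\big(e^{\rho(1-r)}-2\big).$$
Global minima exist because distant fragments attract. Let $E_N$ be their energy and $r_{\min}$ the shortest distance in any one of them. We have $r_{\min}\le1$, since otherwise a contraction would lower every pair energy.

Fix any $T\ge0$ and $\rho_1>\rho_c$. Unless stated otherwise, we assume
$$N\ge2,\qquad \max\{2.7,\ \rho_c-TN^{-4/9}\}\le\rho\le\rho_1, \tag{1}$$
and put
$$\ell=\max\{N^{-1/9},\ (\rho-\rho_c)_+^{1/4}\}.$$
Here $a_\pm=\max(\pm a,0)$. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, depend only on $T$ and $\rho_1$ unless we say otherwise.

We multiply all lengths by $\rho$, call the resulting positions $x_i$, and write $\mu=\sum_i\delta_{x_i}$. With $A=e^{\rho/2}$, define
$$W(x)=\frac{A^2e^{-2|x|}-2e^{-|x|}}{2(A^2-1)},\qquad Q(\mu)=\iint W(x-y)\,d\mu(x)\,d\mu(y).$$
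If $Q_N$ is the minimum of $Q$ over $N$ atoms, then
$$E_N=A^2(A^2-1)\,Q_N-\tfrac12NV(0). \tag{2}$$
The kernel has slope $-1$ at the origin, and $0\le W(0)-W(x)\le\min(|x|,1)$. In terms of the squared wavenumber $t$, its Fourier transform factorizes:
$$\widehat W=\frac{8\pi(t+\varepsilon)}{F(t)},\qquad F(t)=\frac{(t+1)^2(t+4)^2}{t+b^2},\qquad \varepsilon=\frac{A-4}{A-1},\qquad b^2=\frac{A+4}{A+1}.$$
Thus $\varepsilon<1<b$ and $|\varepsilon|\lesssim\ell^4$, with $\varepsilon\sim\frac23(\rho-\rho_c)$ near the threshold.

We describe a cluster by its potential $u$ and a smoothed density $n$:
$$u=W*\mu,\qquad n=G*\mu,\qquad \widehat G=F(-\varepsilon)/F(t).$$
Let $Y_\kappa=e^{-\kappa|x|}/(4\pi|x|)$. The kernel $G$ is a positive multiple of $Y_1*Y_2*Y_2*(\delta_0+(b^2-1)Y_1)$, so it is positive and $C^2$. Partial fractions give $G\asymp e^{-|x|}$ and $|\nabla G|+|\nabla^2G|\lesssim G$. Consequently $\int n=N(1+O(\varepsilon))$ and
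$$\begin{gathered}n(y)\lesssim e^{|x-y|}n(x),\qquad |\nabla n|+|\nabla^2n|+|u|+|\nabla u|\lesssim n,\\ \mu(B(x,1))+\|\nabla^2u\|_{L^2(B(x,1))}\lesssim n(x).\end{gathered} \tag{3}$$

Put $\gamma=8\pi/F(-\varepsilon)$, and let $L$ be the operator with symbol $L(t)=[F(t)-F(-\varepsilon)]/(t+\varepsilon)$. Then
$$u=\gamma(-\Delta+\varepsilon)n,\qquad Lu=8\pi(\mu-n). \tag{4}$$
Since $F'>0$ on $(-1,\infty)$, we have $L(t)\asymp(1+t)^2$. Polynomial division gives
$$L=\Delta^2-c_1\Delta+c_2+c_3Y_b*{},$$
with bounded coefficients and $c_1=10-b^2-\varepsilon>0$. At threshold, $\gamma=4\pi/5$ and $L(t)=(t^3+10t^2+33t+30)/(t+\frac85)$. In particular, $L(t)\ge t^2$ for small $\varepsilon$.

Equation (4) splits the energy exactly into two contributions:
$$Q(\mu)=\gamma\int\big(|\nabla n|^2+\varepsilon n^2\big)+\frac1{8\pi}\langle u,Lu\rangle. \tag{5}$$
The first is the energy of a continuous drop. The second is the cost of building that drop from atoms.

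### B. Comparison configurations

The first lemma turns a trial density into a trial cluster.

**Lemma 1.** *Let $\nu$ have integer mass $m$ and be a sum of unit point masses and positive measures $\nu_1,\dots,\nu_J$. Suppose that $\nu_j$ has mass $m_j$ and is carried by a cube of side $s_j$. Then*
$$Q_m\le Q(\nu)+C\sum_js_jm_j^{2/3}+J.$$
*If $J=1$ the last term can be omitted, and the result also holds for a Lipschitz kernel on a cubic torus.*

*Proof.* Remove pieces of unit mass from $\nu_j$ one at a time. When the remaining mass is at least $k\ge1$, one of $\lfloor k^{1/3}\rfloor^3$ equal subcubes carries unit mass. The next piece can therefore be given diameter at most $Cs_jk^{-1/3}$, and the diameters sum to at most $Cs_jm_j^{2/3}$. Pool the fractional remainders into fewer than $J$ further unit pieces.

Replace each piece by one atom, drawn independently with that piece as its distribution. Interactions between different pieces keep their mean values. The self-energy of a piece rises by at most the smaller of its diameter and one. Some outcome is no worse than the mean. ∎

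Apply the lemma to a smooth bump of mass $m$ and radius $m^{2/9}$. Since $\widehat W\lesssim t+\varepsilon_+$, we get $Q_m\lesssim m^{8/9}+\varepsilon_+m^{4/3}$. If $\varepsilon>0$ and $m>\varepsilon^{-9/4}$, we instead use widely separated clusters of at most $\varepsilon^{-9/4}$ atoms. In all cases
$$Q_m\lesssim m^{8/9}+\varepsilon_+^{1/4}m. \tag{6}$$

From now on $\mu$ is a global minimum. Nash's inequality gives $\int n^2\lesssim N^{4/5}(\int|\nabla n|^2)^{3/5}$. The first term of (5) is therefore at least $-C\varepsilon_-^{5/2}N^2\ge-CN^{8/9}$, and
$$|Q_N|+\|u\|_{H^2}^2\lesssim N\ell. \tag{7}$$

We can also move a single atom. The function $u_i=u-W(\cdot-x_i)$ attains its global minimum at $x_i$. The cusp of $W$ then prevents two atoms from coinciding, and
$$u(x_i)\le1,\qquad u(x)\ge u(x_i)-\min(|x-x_i|,1),\qquad \Delta u_i(x_i)\ge0. \tag{8}$$
Some atom has $u(x_i)\ge Q_N/N$, so $u\ge-C$ everywhere.

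### C. Local estimates

Write $B_r=B(0,r)$. For $0\le\alpha\le c_1$, let $\Gamma_\alpha$ be the radial solution of $\Delta\Gamma_\alpha=-Y_{\sqrt\alpha}$ that vanishes at the origin. It is a fundamental solution of $\Delta^2-\alpha\Delta$, and locally $|\nabla^j\Gamma_\alpha|\lesssim|x|^{1-j}$ for $j\le3$.

**Lemma 2.** *Suppose $(\Delta^2-\alpha\Delta)v=\nu-f$ in $B_1$ with $\nu\ge0$, and put $X=\|v\|_{L^1}+\|f\|_\infty$. Then*
$$\nu(B_{7/8})+\|v-\Gamma_\alpha*(1_{B_{7/8}}\nu)\|_{C^3(B_{3/4})}\lesssim X.$$
*In particular, the $W^{1,\infty}$, $H^2$ and $W^{3,1}$ norms of $v$ on $B_{3/4}$ are $O(X)$.*

*Proof.* Testing with a cutoff bounds the mass. The function $v-\Gamma_\alpha*(1_{B_{7/8}}(\nu-f))$ solves the homogeneous equation in $B_{7/8}$, so interior elliptic estimates apply to it. The remaining bounds follow from those on $\Gamma_\alpha$. ∎

The next lemma detaches a large block of atoms from its surroundings.

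**Lemma 3.** *Given $0<\delta<1/10$ and $\lambda>0$, the following holds for $K\ge K_0(\delta,\lambda)$. Let $U$ be $\lambda$-Lipschitz on a cube of side $K$ and satisfy $\Delta^2U=8\pi(\nu-f)$, where $\nu$ is a sum of unit point masses and $|f-1|\le\delta$. Then there is a $U'$, compactly supported in the cube, with*
$$\|\Delta U'\|_2\le\|\Delta U\|_2+\delta K^{3/2},$$
*such that on the cube $\nu'=1+2\delta+\Delta^2U'/8\pi$ consists of unit point masses and a positive remainder of mass at most $C\delta K^3$. The constant $C$ is absolute.*

*Proof.* Subtract a constant so that $|U|\lesssim\lambda K$. Choose a smooth cutoff $\chi$ that vanishes within $\delta K$ of the boundary and equals one beyond $2\delta K$. Put $\omega=\Delta^2(\chi U)-\chi\Delta^2U$. Apply Lemma 2 on unit balls, after subtracting the central value of $U$. It shows that $\omega$ has $L^1$ norm $O_{\delta,\lambda}(1/K)$ on every unit ball.

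Take a smooth radial $\zeta_1$ supported in $B_1$, with $\int\zeta_1=1$ and $\int|x|^2\zeta_1=0$. Set $\Phi=(\zeta_1-\delta_0)*(-|x|/8\pi)$. The mean of $|x-y|$ over $|y|=s<|x|$ is $|x|+s^2/(3|x|)$, so $\Phi$ is supported in $B_1$. Also $\Phi\in H^2$ and $\Delta^2\Phi=\zeta_1-\delta_0$.

Define $U'=\chi U+\Phi*\omega$. On each unit ball, $\Delta U'-\chi\Delta U$ has $L^2$ norm $O_{\delta,\lambda}(1/K)$, which proves the norm bound. Moreover,
$$\nu'=\chi\nu+\big(1+2\delta-\chi f+\zeta_1*\omega/8\pi\big),$$
and the bracket is positive for large $K$.

The total mass of $\nu'$ is $(1+2\delta)K^3$. Testing the equation for $U$ with a cutoff on the scale $\delta K$ shows that $\{\chi=1\}$ contains at least $(1-C\delta)K^3$ atoms. This bounds the remainder. ∎

## III. Results

The energy involves one constant,
$$\xi=\inf_{m\ge1}\ \inf_{z_1,\dots,z_m\in[0,1)^3}\ \frac1{2\pi^3m^{2/3}}\sum_{k\in\mathbb Z^3\setminus0}\frac1{|k|^4}\Big|\sum_{j=1}^me^{2\pi ik\cdot z_j}\Big|^2. \tag{9}$$
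This is the jellium constant of the kernel $-|x|$. Equivalently, it is the best constant in
$$\frac1{8\pi}\int|\Delta U|^2\ge\xi Km^{2/3},\qquad \Delta^2U=8\pi(\nu-m/K^3), \tag{10}$$
for $m$ atoms $\nu$ on a cubic torus of side $K$.

To see that $\xi>0$, divide the torus into between $2m$ and $16m$ equal cubes and test the equation with a bump in every empty cube. Section III E gives $\xi<0.25741$. We also define
$$J_\tau(p)=\frac{4\pi}5\int\big(|\nabla p|^2+\tau p^2\big)+\xi\int p^{2/3},\qquad I(\tau)=\inf\Big\{J_\tau(p):p\ge0,\ \int p=1\Big\}.$$

**Theorem 1 (spacing).** *Under (1), every global minimum satisfies $r_{\min}\asymp\ell$. For a fixed $\rho>0$, $r_{\min}$ has a positive lower bound independent of $N$ if and only if $\rho>\ln16$.*

**Theorem 2 (energy and shape).** *Let $N\to\infty$ and $\rho\to\rho_c$, with $\frac23(\rho-\rho_c)N^{4/9}\to\tau$.*

*(a) If $\tau$ is finite, then*
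$$E_N=-\tfrac12NV(0)+240\,I(\tau)\,N^{8/9}+o(N^{8/9}).$$
*After translations and along a subsequence, the distribution of the points $x_i/N^{2/9}$ converges weakly to a minimizer of $J_\tau$. Every such minimizer is spherically symmetric, non-increasing in the radius and compactly supported.*

*(b) If $\tau=+\infty$, then*
$$E_N/N=-\tfrac12V(0)+\big[320\,(8\pi/5)^{1/4}\xi^{3/4}+o(1)\big](\rho-\rho_c)^{1/4}.$$

At the threshold itself, $E_N=-112N+240\,I(0)N^{8/9}+o(N^{8/9})$.

For $R\ge3$, call an atom *$R$-close-packed* if it is a site of some close packing, of any stacking sequence and any neighbour distance $d$, that matches the cluster within $Rd$ of it. Matching means that each atom in this ball is within $d/R$ of a site, and each site in the ball is within $d/R$ of exactly one atom.

**Theorem 3 (absence of close packing).** *For every $\eta>0$ there are $R$ and $\ell_0>0$ such that, under (1) with $\ell<\ell_0$, fewer than $\eta N$ atoms of any global minimum are $R$-close-packed.*

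Table 1 summarizes the resulting phase diagram. The following subsections prove the theorems in order.

**Table 1.** Regimes near the threshold. The first row is elementary and is included for comparison.

| Regime | $r_{\min}$ | $E_N+\frac12NV(0)$ |
|---|---|---|
| Fixed $\rho<\rho_c$ | $O(N^{-1/3})$ | $\asymp-N^2$ |
| $\rho-\rho_c\sim\frac32\tau N^{-4/9}$ | $\asymp N^{-1/9}$ | $[240\,I(\tau)+o(1)]N^{8/9}$ |
| $N^{-4/9}\ll\rho-\rho_c\ll1$ | $\asymp(\rho-\rho_c)^{1/4}$ | $\asymp N(\rho-\rho_c)^{1/4}$ |

### A. Spacing and local density

**Lemma 4.** *We have $u^2\lesssim1+n$ everywhere. If $\varepsilon\ge\varepsilon_0>0$, then also $n\le C(\varepsilon_0)$.*

*Proof.* Fix $x$ and put $\chi(y)=\exp(-\kappa\sqrt{1+|y-x|^2})$. By the explicit form of $L$, the operator $\chi L\chi^{-1}-L$ has norm $O(\kappa)$ from $H^2$ to $H^{-2}$. For small $\kappa$, (4) and (8) therefore give
$$c\|\chi u\|_{H^2}^2\le\langle\chi^2u,Lu\rangle\le C\int\chi^2n-8\pi\int\chi^2un. \tag{11}$$

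If $\varepsilon\ge\varepsilon_0$, also require $\kappa^2\le\varepsilon_0/2$. Integration by parts gives $\int\chi^2un\ge\gamma(\varepsilon-\kappa^2)\int\chi^2n^2$. Then (11) and Cauchy–Schwarz bound $\int\chi^2n^2$, and (3) bounds $n(x)$ and $u(x)$.

For the first assertion we may now fix $\kappa$ and assume $\varepsilon\le\kappa^2/2$. From $(-\Delta+\kappa^2)n=u/\gamma+(\kappa^2-\varepsilon)n$ and $u\ge-C$ we obtain $Y_\kappa*n\lesssim1+n$. Since $\chi^2\lesssim Y_\kappa(\cdot-x)$, the right side of (11) is $O(1+n(x))$. The embedding $H^2\subset L^\infty$ finishes the proof. ∎

We next improve this bound by descending to the scale of the atomic spacing. Let $d_i$ be the distance from $x_i$ to its nearest neighbour.

**Lemma 5.** *For all $x$ and $i$,*
$$|u|+|\nabla u|\lesssim1,\qquad \|u\|_{H^2(B(x,1))}^2\lesssim(1+n(x))^{2/3},\qquad d_i\gtrsim(1+n(x_i))^{-1/3}.$$
*If $n(x)$ is sufficiently large, there is an atom within $Cn(x)^{-1/3}$ of $x$.*

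*Proof.* Where $n$ is bounded, the estimates on $u$ follow from (3). We also have $\Delta W\le-2|x|^{-1}1_{|x|\le1}+Ce^{-|x|}$. If $d_i\le1$, the last inequality in (8) therefore gives $2/d_i\lesssim n(x_i)$.

Suppose now that $\bar n=n(x)$ is large. By Lemma 4 and (3), $|u|+|Y_b*u|\lesssim\sqrt{\bar n}$ on $B(x,1)$. For $r\le1$ put
$$v(y)=\frac{u(x+ry)-\inf_{B(x,r)}u}{\bar nr^4},\qquad y\in B_1.$$
Then $v\ge0$ and
$$(\Delta^2-c_1r^2\Delta)v=\nu-f,\qquad f\asymp1, \tag{12}$$
where $\nu$ has mass $8\pi/(\bar nr^3)$ at each rescaled atom. By (8), $v\le2/(\bar nr^3)$ at those atoms.

Let $s$ be a small constant, and suppose that $v\le s$ and $2/(\bar nr^3)\le s^2$. Test (12) with $\varphi^4v$, where the cutoff $\varphi$ equals one on $B_{1/2}$ and is supported in $B_{3/4}$. The left side is at least $-C\int v^2$. This follows by integrating by parts and using Young's inequality with the identity
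$$\int\varphi^2|\nabla v|^2=-\int\varphi^2v\Delta v+\tfrac12\int v^2\Delta\varphi^2.$$
Lemma 2 gives $\nu(B_{3/4})\lesssim1$, and hence $\int_{B_{1/2}}v\lesssim s^2$. Rescaling Lemma 2 to balls of radius $s^{2/7}$ now yields
$$\sup_{B_{1/4}}v\lesssim s^{-6/7}s^2+s^{8/7}.$$
For small $s$ this supremum is at most $s/4^4$. The bound $v\le s$ thus passes from radius $r$ to radius $r/4$.

Both hypotheses hold at $r=1$ when $\bar n$ is large. Iterate until the second one first fails. We reach a radius $r\asymp\bar n^{-1/3}$ at which $v\le s$ still holds.

The ball $B(x,r)$ contains an atom, since otherwise testing (12) with a fixed bump would give $1\lesssim s$. Hence $u(x)\lesssim1$. Lemma 2 gives $|\nabla u(x)|\lesssim1$ and bounds the mean of $|\nabla^2u|^2$ on $B(x,r/2)$ by $C\bar n^{2/3}$. Covering a unit ball by such balls proves the $H^2$ estimate.

Finally take $x=x_i$. The representation in Lemma 2 and (8) give
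$$0\le\Delta u_i(x_i)\le\frac Cr-\sum_{0<|x_j-x_i|<7r/8}\frac c{|x_j-x_i|},$$
so $d_i\gtrsim r$. ∎

### B. The largest density

To bound $n$ itself we must move many atoms at once.

**Lemma 6.** *We have $\max n\lesssim\ell^{-3}$.*

*Proof.* By Lemma 4 and the trivial bound $n\lesssim N$, we may assume that $\ell$ is small. Suppose that $M=\max n=n(x_0)$ equals $\Lambda\ell^{-3}$ with $\Lambda$ large. By (4) and Lemma 5,
$$\|\nabla n\|_\infty\lesssim(\|n\|_\infty\|\Delta n\|_\infty)^{1/2}\lesssim M\ell^{3/2}.$$

Let $\zeta$ be a smooth radial probability density supported in $B_1$, and define
$$g=\zeta*n-\tfrac1{12}\varepsilon_+M|x-x_0|^2,\qquad \Omega_k=\{g>k\}.$$
The volume of $\Omega_{M/4}$ is $O(N/M)$, and it is also $O(\varepsilon^{-3/2})$ if $\varepsilon>0$. Thus
$$|\Omega_{M/4}|\lesssim\ell^{-6}\ \text{ always},\qquad |\Omega_{M/4}|\lesssim\ell^{-6}/\Lambda\ \text{ if }\varepsilon<0. \tag{13}$$
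Take $M/2\le k\le3M/4$. The gradient bound shows that $\Omega_k\supset B(x_0,1)$. It also shows that all points within distance 3 of $\Omega_k$ lie in $\Omega_{k-h_0}$, where $h_0=CM\ell^{3/2}$.

We remove mass from $\Omega_k$. Put
$$w=(g-k)_+,\qquad \psi=(\zeta*w)/n,\qquad \sigma=\theta\psi\mu,\qquad D=M^{2/3}|\Omega_{k-h_0}|,$$
with $\theta$ a small constant. On the support of $\psi$ we have $n\ge M/3$. Hence $\|\psi\|_{C^2}\lesssim1$, $0\le\sigma\le\mu$, and the mass $m$ of $\sigma$ is $O(\int w)$.

By (4), $\psi\mu=\zeta*w+\psi Lu/8\pi$. Summing the $H^2$ estimate of Lemma 5 over the unit lattice cubes that meet the support of $\psi$ gives
$$\|\psi Lu\|_{H^{-2}}^2+|\langle\psi Lu,u\rangle|\lesssim D.$$
Since $\widehat W\lesssim\min\{t+\varepsilon_+,(1+t)^{-2}\}$, it follows that
$$Q(\sigma)\le C\theta^2\Big[\int(|\nabla w|^2+\varepsilon_+w^2)+D\Big].$$
The quadratic term in $g$ has Laplacian $-\varepsilon_+M/2$, and $\zeta*n\ge w+M/2$ on $\Omega_k$. The first equation in (4) therefore gives
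$$\int u\,d\sigma\ge\theta\gamma\int\big(|\nabla w|^2+\varepsilon_+w^2-\varepsilon_-Mw\big)-C\theta D.$$

Now add to $\mu-\sigma$ a distant optimal cluster of $\lfloor m\rfloor$ atoms and a distant point of mass $m-\lfloor m\rfloor$. Apply Lemma 1 in the affected unit cubes, each of which has mass $O(M)$. Minimality of $\mu$ and (6) give
$$2\int u\,d\sigma\le Q(\sigma)+C(D+m^{8/9}+\ell m).$$
For small fixed $\theta$, the last three inequalities imply
$$\int|\nabla w|^2\lesssim D+\Big(\int w\Big)^{8/9}+(\ell+\varepsilon_-M)\int w.$$
Sobolev's inequality gives $\int w\lesssim\|\nabla w\|_2|\Omega_k|^{5/6}$. With Young's inequality and (13), we obtain
$$\int|\nabla w|^2\lesssim D+|\Omega_k|^{4/3}+(\ell+\varepsilon_-M)^2|\Omega_k|^{5/3}\lesssim\Lambda^{-2/3}M^2\ell^4|\Omega_{k-h_0}|.$$
Sobolev's inequality also gives $h^2|\Omega_{k+h}|^{1/3}\lesssim\int|\nabla w|^2$ for $h>0$.

Set $k_j=M(\frac34-2^{-j-2})$ and $y_j=\ell^6|\Omega_{k_j}|$. Take $k$ midway between $k_j$ and $k_{j+1}$, and $h=2^{-j-4}M$. As long as $h\ge h_0$,
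$$y_{j+1}\le C\Lambda^{-2}2^{6j}y_j^3.$$
Since $y_0\lesssim1$, induction gives $y_j\lesssim2^{-5j}$ when $\Lambda$ is large. The iteration continues until $2^{-j}\asymp\ell^{3/2}$, and so $|\Omega_{3M/4}|\lesssim\ell^{3/2}$. This is impossible for small $\ell$, because that set contains a unit ball. ∎

*Proof of Theorem 1.* Lemmas 5 and 6 give $r_{\min}\gtrsim\ell$.

For the reverse inequality, let $N_H$ count the atoms with $n(x_i)\le H$, where $H\ge1$. Around each, place a bump of height one and radius $cH^{-1/3}$. For small $c$ the bumps are disjoint by Lemma 5, and each has integral at most $1/2$ against $n$. Their sum $\phi$ satisfies $\|\phi\|_{H^2}^2\lesssim N_HH^{1/3}$ and $\langle\phi,Lu\rangle\ge4\pi N_H$. By (7),
$$N_H\lesssim H^{1/3}N\ell. \tag{14}$$
If $\ell$ is small, some atom therefore has $n(x_i)\gtrsim\ell^{-3}$. Since $n\lesssim r_{\min}^{-3}$, we get $r_{\min}\lesssim\ell$. If $\ell$ is not small, $r_{\min}\le1$ suffices.

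This settles the last assertion for $\rho\ge\rho_c$. For fixed $\rho<\rho_c$ the integral of $V$ over space is negative. Random points in a sufficiently large fixed ball then give $E_N\le-c_\rho N^2$. On the other hand $E_N\ge-C_\rho Nr_{\min}^{-3}$, so $r_{\min}=O(N^{-1/3})$. ∎

### C. The energy

We now let $\ell\to0$ and prove the expansions in Theorem 2.

*Lower bound.* Fix a small $\delta$, then a large $K_0$, then a large $H$. Consider the unit lattice cubes in which $n$ reaches $H$. Divide each into equal cubic *cells*, so that a cell $\mathcal C$ with centre $x_{\mathcal C}$ has side $Ka$, where $a=n(x_{\mathcal C})^{-1/3}$ and $K_0\le K\le CK_0$.

By Lemma 5, $\tilde u=u+c_1Y_1*u$ is uniformly Lipschitz. It satisfies $\Delta\tilde u=\Delta u+O(1)$ and $\Delta^2\tilde u=8\pi(\mu-n)+O(1)$. Hence
$$U(y)=\tilde u(x_{\mathcal C}+ay)/a \tag{15}$$
meets the hypotheses of Lemma 3, with $f=1+O(Ka)$.

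Regard $U'$ as periodic. Add a uniform density to $\nu'$ to raise its mass to the next integer, which does not change its periodic energy. The periodic kernel has a Lipschitz constant independent of $K$. Lemma 1 therefore converts the remainder into atoms at a cost of at most $CK(\delta K^3)^{2/3}$. Applying (10) and scaling back, we find
$$\frac1{8\pi}\int_{\mathcal C}|\Delta u|^2\ge(\xi-C\delta^{2/3})\int_{\mathcal C}n^{2/3}. \tag{16}$$

Put $n_H=(n-H)_+$. Equations (5) and (16), with $L(t)\ge t^2$, give
$$Q_N\ge\gamma\int\big(|\nabla n_H|^2+\varepsilon n_H^2\big)+(\xi-C\delta^{2/3})\int n_H^{2/3}-O(HN\ell^4). \tag{17}$$

The truncation loses only $o(N)$ of the mass. Indeed, $\{n\ge H\}$ has volume $O(N\ell)$ by (7) and (16). An atom with $n(x_i)>H'$ is at distance at least $\ln(H'/H)-C$ from $\{n<H\}$, so its contribution to $\int_{n<H}n$ tends to zero as $H'\to\infty$. For each fixed $H'$, the other atoms number $o(N)$ by (14).

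For finite $\tau$, let $p_N(y)$ be $n_H(N^{2/9}y)$ normalized to unit mass. Nash's inequality and (17) bound each integral in $J_\tau(p_N)$. Letting $\delta\to0$ sufficiently slowly, we obtain
$$N^{-8/9}Q_N\ge J_\tau(p_N)-o(1)\ge I(\tau)-o(1). \tag{18}$$
For $\tau=\infty$, we instead apply to (17) the elementary inequality
$$\gamma\varepsilon z^2+\xi z^{2/3}\ge4\cdot3^{-3/4}(\gamma\varepsilon)^{1/4}\xi^{3/4}z,\qquad z\ge0. \tag{19}$$

*Upper bound.* Let $\tau$ be finite. Rearrangement, truncation and mollification show that $I(\tau)$ can be approached by smooth, compactly supported probability densities $p$. Fix one, allow constants to depend on it, and put $n_p(x)=N^{1/3}p(N^{-2/9}x)$.

Choose a periodic configuration within $\delta$ of the infimum (9), and scale it to unit density. Its potential $U$ is Lipschitz and satisfies the equation of Lemma 3 with $f=1$.

Tile space with cubes of side $K_1N^{-1/9}$, with $K_1$ large, and keep those on which $n_p\ge\delta N^{1/3}$. In each retained cube define $a$ by $(1+2\delta)a^{-3}=\min n_p$, and set $\Psi(x)=aU'((x-x_{\mathcal C})/a)$. Put $\Psi=0$ elsewhere. By Lemma 3,
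$$\nu=n_p+\Delta^2\Psi/8\pi$$
is a positive measure of mass $N$. It consists of unit point masses and a remainder of mass $O(\delta N)$. Also,
$$\frac1{8\pi}\int|\Delta\Psi|^2\le(\xi+C\delta)\int n_p^{2/3}.$$

Since $t^2\widehat W\le8\pi$, the left side bounds $Q(\Delta^2\Psi/8\pi)$. The cross term in $Q(\nu)$ is $O(\|\Delta n_p\|_2\|\Delta\Psi\|_2)=O(N^{2/3})$. Dominated convergence in Fourier space gives
$$N^{-8/9}Q(n_p)\to\frac{4\pi}5\int(|\nabla p|^2+\tau p^2).$$
Finally, Lemma 1 in a single cube of side $O(N^{2/9})$ costs $O(\delta^{2/3}N^{8/9})$. Letting $\delta\to0$ proves $\limsup N^{-8/9}Q_N\le I(\tau)$.

For $\tau=\infty$, fix a large $\tau'$ and use widely separated optimal clusters of $\lfloor(\tau'/\varepsilon)^{9/4}\rfloor$ atoms. The leftover atoms are negligible by (6), so
$$\limsup\frac{Q_N}{N\varepsilon^{1/4}}\le\frac{I(\tau')}{\tau'^{1/4}}.$$
Take $p(y)=\tau'^{-3/4}p_1(\tau'^{-1/4}y)$, whose gradient energy vanishes as $\tau'\to\infty$. Then let $p_1$ approach a uniform ball of density $(5\xi/12\pi)^{3/4}$. The resulting bound matches (19).

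The stated expansions now follow from (2), since $A^2(A^2-1)\to240$, $\gamma\to4\pi/5$ and $\varepsilon\sim\frac23(\rho-\rho_c)$.

### D. The shape

By (18) and the upper bound, $p_N$ is a minimizing sequence for $I(\tau)$. It is bounded in $H^1$, and $\int p_N^{2/3}$ is bounded. Hölder's inequality then keeps $\int p_N^3$ away from zero. By Lions' lemma [14], a translated subsequence converges weakly in $H^1$ and almost everywhere to some $p$ of mass $m>0$.

Let $I_m$ be the infimum of $J_\tau$ at mass $m$. For nearly minimizing densities $f$, the inequality
$$\int f\le\Big(\int f^{2/3}\Big)^{15/16}\Big(\int f^6\Big)^{1/16}$$
and Sobolev's inequality keep the gradient term away from zero. Dilating space by $m^{-1/3}$ multiplies that term by $m^{-1/3}$, and multiplies the mass and the other terms by $m^{-1}$. Hence $I_m>mI_1$ for $0<m<1$.

The Brezis–Lieb lemma [14], which holds for every positive exponent, gives
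$$J_\tau(p_N)=J_\tau(p)+J_\tau(|p_N-p|)+o(1),\qquad \int|p_N-p|\to1-m.$$
If $m<1$, then $I_1\ge I_m+I_{1-m}>I_1$, which is absurd. Thus $p_N\to p$ in $L^1$, and $p$ is a minimizer. The smoothing kernel $G$ has bounded width, so the rescaled atomic distribution has the same weak limit.

Now let $p$ be any minimizer. Its symmetric decreasing rearrangement $p^*$ is also a minimizer. Away from the origin, and where it is positive, $p^*$ satisfies
$$\frac{8\pi}5(-\Delta p^*+\tau p^*)+\frac23\,\xi\,(p^*)^{-1/3}=\text{const}.$$
If $p^*$ were positive everywhere, then $\Delta p^*\to+\infty$ at infinity, which is impossible for a decreasing radial function. Its support is therefore a ball. Inside that ball it is a non-constant analytic function of the radius, so its critical set has measure zero.

The Brothers–Ziemer theorem [15] states that, under this condition, $\|\nabla p\|_2=\|\nabla p^*\|_2$ forces $p$ to be a translate of $p^*$. This completes the proof of Theorem 2. ∎

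### E. Close-packed structures

We use the tabulated lattice sums $\sum_{x\ne0}|x|^{-4}$ at unit neighbour distance, which are $25.33830$ for fcc and $22.63872$ for bcc [16]. The two lattices are reciprocal to one another. Inserting their cubic cells in (9) gives
$$\xi_{\rm bcc}=\frac{25.33830}{2^{2/3}\,2\pi^3}\approx0.257402,\qquad \xi_{\rm fcc}=\frac{16\times22.63872}{9\cdot4^{2/3}\,2\pi^3}\approx0.257559.$$
In particular, $\xi\le\xi_{\rm bcc}$.

We must also allow arbitrary stacking. Consider a close packing $\nu_B$ of unit density, with area $S$ per atom in each layer, layer spacing $h=1/S$ and horizontal shifts $s_j$. A Fourier expansion parallel to the layers gives a bounded solution of $\Delta^2U_B=8\pi(\nu_B-1)$. Its zero mode does not depend on the stacking. For a reciprocal vector $q\ne0$, the coefficient of $\Delta U_B$ at height $z$ is
$$-\frac{4\pi}{S|q|}\sum_je^{-iq\cdot s_j}e^{-|q||z-jh|}.$$
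An ordered pair of layers $j,j'$ with $|j-j'|=m$ therefore contributes
$$\frac{2\pi}S\sum_{q\ne0}\cos\big(q\cdot(s_j-s_{j'})\big)\frac{(1+m|q|h)\,e^{-m|q|h}}{|q|^3}$$
to $\int|\Delta U_B|^2/8\pi$, per atom of a layer.

The terms with $m=0$ and $m=1$ are the same for all stackings. Every other term takes one of two values, the larger occurring when the layers are aligned. In fcc, layers are aligned only when $3\mid m$, so only $m=3,6,\dots$ can offer a gain over fcc. The six shortest vectors have $|q|>6.4$ and $|q|h>5.9$, and the next are longer by a factor $\sqrt3$. The total possible gain is consequently less than $10^{-6}$ per atom.

Fill a cube of side $K$ with prisms perpendicular to the layers, each based on a primitive cell. The boundary errors total $O(K^2)$. Uniformly in stacking and orientation,
$$\frac1{8\pi K^3}\int_{\rm cube}|\Delta U_B|^2\ge\xi+1.5\times10^{-4}-C/K. \tag{20}$$

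*Proof of Theorem 3.* Use the cells of Section III C, with $\delta$ fixed and $K_0$ large. We claim that, for sufficiently large $R$ and $H$, every cell containing an $R$-close-packed atom satisfies
$$\frac1{8\pi}\int_{\mathcal C}|\Delta u|^2\ge(\xi+10^{-4})\int_{\mathcal C}n^{2/3}. \tag{21}$$

Otherwise there are counterexamples with $R,H\to\infty$. The separation and covering statements in Lemma 5 give $d\asymp a$. After subtracting constants, a subsequence of the functions (15) converges locally uniformly to a Lipschitz function $U$ on $\mathbb R^3$. It satisfies $\Delta^2U=8\pi(\nu_B-1)$ for some close packing $\nu_B$.

Testing on large scales shows that $\nu_B$ has unit density. The function $U-U_B$ is biharmonic and grows at most linearly, so it is affine. Thus $\Delta U=\Delta U_B$. Weak lower semicontinuity and (20) now contradict the failure of (21).

It is enough to consider sequences as in Theorem 2. Let $\mathcal B$ be the union of the cells containing $R$-close-packed atoms. Using (21) adds $10^{-4}\int_{\mathcal B}n^{2/3}$ to the right side of (17). By Section III C, the rest of that side is already at least $Q_N-(C\delta^{2/3}+o(1))N\ell$. Hence
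$$\int_{\mathcal B}n^{2/3}\lesssim(\delta^{2/3}+o(1))N\ell.$$
By Lemmas 5 and 6, the number of atoms in $\mathcal B$ is at most
$$C\int_{\mathcal B}n\lesssim\ell^{-1}\int_{\mathcal B}n^{2/3}\lesssim(\delta^{2/3}+o(1))N.$$
By (14), only $o(N)$ atoms lie outside the cells. Choosing $\delta$ small proves the theorem. ∎

## IV. Discussion

The exponents have a simple interpretation. For a drop of radius $R$, equation (5) contains a gradient energy of order $N^2/R^5$, a bulk energy $\varepsilon N^2/R^3$ and a discreteness energy $RN^{2/3}$. At threshold the first and last balance at $R\asymp N^{2/9}$. The bulk term joins them when $\varepsilon\asymp N^{-4/9}$. Discreteness holds the cluster together, since a continuous drop at threshold would spread indefinitely.

Doye and Wales argued that growth works against strained structures and eventually favours close packing [1]. Theorem 3 shows that this trend does not extend to the threshold: for a fixed $\rho$ slightly above $\ln16$, close packing never takes over. It also gives rigorous support, among all configurations, to the exclusion of close packing in Bétermin's conjecture [9]. In the critical window, Theorem 2 rules out uniformly filled polyhedra as limiting shapes, including Mackay icosahedra, Marks decahedra and truncated octahedra.

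These results have limits. We have not evaluated the constants in Theorem 1, so the bounds of Refs. 4 and 5 remain the ones to use in computations with $\rho\ge4.967$. The small parameter $N^{-1/9}$ decreases slowly, and we do not revise any tabulated minimum of Refs. 1 and 2. Theorem 3 concerns nearly unstrained close packing and does not identify the local order that replaces it. Whether $\xi=\xi_{\rm bcc}$, or a polytetrahedral arrangement does better, is left open.

## V. Conclusion

We have found the exact order of the shortest distance in Morse global minima as a function of both size and range, down to the threshold of collapse. A size-independent bound holds precisely when $\rho>\ln16$. The stable and collapsed regimes are joined by a window of width $N^{-4/9}$, in which the global minima are spherical drops with spacing $N^{-1/9}$ and radius $N^{2/9}$. Their energy and density profile are governed by a single variational problem. In this window and just above it, large clusters are not close-packed.
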